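# Testing positivity of a regression polynomial: all chi-bar-square weights and a universal high-degree limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Kuriki computed four of the mixing weights in the null distribution of the likelihood ratio test for positivity of a regression polynomial. These determine the distribution in degree $n\le4$. We give an explicit integral formula for every weight, in every degree and for every covariance matrix. We also determine the distribution as $n\to\infty$. For a broad class of designs, its normal limit depends only on the arcsine measure of the set on which positivity is tested. For designs with an analytic density the total variation error is $O(\log^2 n/\sqrt n)$.

## 1. Introduction and results

Let $\mathcal P_n$ be the space of real polynomials of degree at most $n$. Identify it with $\mathbb R^d$, $d=n+1$, by writing $f(x)=f^\top\psi(x)$ with $\psi(x)=(1,x,\dots,x^n)^\top$. For a positive definite matrix $\Sigma$, put $\|f\|^2=f^\top\Sigma^{-1}f$. Let
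$$K=K_n(T)=\{f\in\mathcal P_n: f\ge0\text{ on }T\},$$
and let $\Pi_K$ be the metric projection onto $K$.

Given $X\sim N(c,\Sigma)$, the likelihood ratio statistics for testing $c=0$ against $c\in K$, and $c\in K$ against no restriction, are
$$\lambda_{01}=\|\Pi_KX\|^2,\qquad \lambda_{12}=\|X-\Pi_KX\|^2 .$$
We take $c=0$ throughout, which is least favourable for the second test [KK, Prop. 2.2]. Then
$$(\lambda_{01},\lambda_{12})\sim\sum_{i=0}^d w_i\,\chi^2_i\otimes\chi^2_{d-i}. \tag{1}$$
The weights $w_i$ are the conic intrinsic volumes of $K$ [S, MT].

### Previous results

Takemura and Kuriki [TK] expressed the weights of piecewise smooth cones as curvature integrals. Kato and Kuriki [KK] obtained explicit integrals for $w_0,w_1,w_n,w_{n+1}$ when $T$ is $[a,b]$, $[a,\infty)$ or $\mathbb R$. With the Gauss–Bonnet relations, these give the law (1) for $n\le4$, and upper and lower bounds for $n\ge5$. I know of no later evaluation of the remaining weights.

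For general cones, Goldstein, Nourdin and Peccati [GNP] proved normal approximations for the statistics and the weights; see also [HSS]. Kabluchko [Ka] recently proved a local limit theorem for the weights, using the log-concavity theorem of Fu and Wang. These results are centred and scaled by the mean and variance of the weights, and do not determine them. For $K_n(T)$, I know of no previous proof that either quantity, divided by $n$, converges.

### All the weights

Let $T=[a,b]$, or let $T=\mathbb R$ with $n$ even. A *contact pattern* is a pair $(E,k)$ with $E\subseteq\partial T$, $k\ge0$ and
$$r:=d-2k-|E|\ge1 .$$
Let $\Delta_k$ be the set of tuples $t_1<\dots<t_k$ in the interior of $T$. For $t\in\Delta_k$ put $Z=E\cup\{t_1,\dots,t_k\}$ and
$$P_t(x)=(x-a)^{\mathbf 1\{a\in E\}}(b-x)^{\mathbf 1\{b\in E\}}\prod_{j=1}^k(x-t_j)^2,$$
$$\mathcal V(t)=(b-a)^{\mathbf 1\{|E|=2\}}\prod_{s\in E}\prod_j(t_j-s)^2\prod_{i<j}(t_j-t_i)^4 .$$
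For $T=\mathbb R$ the factors involving $a,b$ are absent.

For $S\subseteq\{1,\dots,k\}$, let $\Gamma_S(t)$ be the covariance matrix of the variables $X(s)$, $s\in Z$, and $X'(t_j)$, $j\in S$. Its entries are values and derivatives of $\psi(x)^\top\Sigma\psi(y)$. Define
$$A_S(t)=\int_{K_{r-1}(T)}\prod_{j\notin S}(P_tq)''(t_j)\;e^{-\|P_tq\|^2/2}\,dq,\qquad
B_S(t)=\int_{(0,\infty)^Z}\prod_{j\in S}\rho_{t_j}\;e^{-\rho^\top\Gamma_\emptyset(t)\rho/2}\,d\rho,$$
$$F_{E,k,S}(t)=\frac{\det\Gamma_S(t)\,A_S(t)\,B_S(t)}{\mathcal V(t)\sqrt{(2\pi)^d\det\Sigma}} .$$
Here $dq$ is Lebesgue measure on coefficients. Empty products and determinants equal $1$, and a zero-dimensional integral is evaluation.

**Theorem 1.** *For every such $n$ and $T$, every $\Sigma$, and $0\le j\le n$,*
$$w_{n+1-j}=\sum_{\substack{(E,k),\,S\\ |E|+k+|S|=j}}\ \int_{\Delta_k}F_{E,k,S}(t)\,dt, \tag{2}$$
*and $w_0=1-\sum_{i\ge1}w_i$.*

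*More precisely, let $\mathcal B\subseteq\Delta_k$ be Borel. Consider the event that the zero set of $\Pi_KX$ in $T$ is $E\cup\{t_1,\dots,t_k\}$ for some $t\in\mathcal B$. The law of $(\lambda_{01},\lambda_{12})$ restricted to this event is*
$$\sum_S\Big(\int_{\mathcal B}F_{E,k,S}\Big)\;\chi^2_{d-|E|-k-|S|}\otimes\chi^2_{|E|+k+|S|}.$$

This covers all the domains of [KK]. The linear automorphism $f(x)\mapsto(1-x)^nf(a+x/(1-x))$ carries $K_n([a,\infty))$ onto $K_n([0,1])$ and only changes $\Sigma$. For odd $n$, $K_n(\mathbb R)$ is $K_{n-1}(\mathbb R)$ with the restricted norm. Explicit coordinates for the domain $K_{r-1}(T)$ are given in [KK, Prop. 3.3].

### High degree

Now let $T$ be a fixed finite union of nondegenerate closed intervals, bounded or not. Normalize the design interval to $[-1,1]$, and assume that
$$\omega:=\frac1\pi\int_{T\cap[-1,1]}\frac{dx}{\sqrt{1-x^2}}>0 .$$

Let the design density be $h=h_0h_1$. Here $h_0$ is positive and continuous on $[-1,1]$, and $h_1(x)=\prod_i|x-x_i|^{\alpha_i}$ for finitely many distinct $x_i\in[-1,1]$ and exponents $\alpha_i>-1$. We assume that, for some $c_n>0$ and $\epsilon_n\to0$, the matrices $\Sigma=\Sigma_n$ satisfy
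$$\Big|c_n\|f\|^2-\int_{-1}^1f^2h\Big|\le\epsilon_n\int_{-1}^1f^2h\qquad(f\in\mathcal P_n). \tag{3}$$

Let $e_r$ be the larger of the errors of best uniform approximation to $h_0^{1/4}$ and $h_0^{-1/4}$ from $\mathcal P_r$. Put
$$R_n=\log^2n+n\epsilon_n+\min_{0\le r\le n/4}(r+ne_r).$$
Always $R_n=o(n)$. By the theorems of Jackson and Bernstein, the minimum is $o(\sqrt n)$ if $h_0\in C^1[-1,1]$, and $O(\log n)$ if $h_0$ is analytic on $[-1,1]$.

**Theorem 2.** *There are absolute constants $\kappa$ and $\tau$, with*
$$0.229<\frac{3\pi}{8(\pi+2)}\le\kappa\le\frac12-\frac1{16\pi}<0.481,\qquad \tau>0,$$
*such that the following hold under the assumptions above, with $\mu=1-(1-\kappa)\omega$.*

*(i) The distribution $(w_i)$ has mean $\mu n+O(R_n)$ and variance $\tau\omega n+O(\sqrt{nR_n})$.*

*(ii) Both distances*
$$d_{TV}\big(\lambda_{01},\,N(\mu n,\,(2\mu+\tau\omega)n)\big),\qquad d_{TV}\big(\lambda_{12},\,N((1-\mu)n,\,(2-2\mu+\tau\omega)n)\big)$$
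*are $O(R_n/\sqrt n)$.*

*(iii) If $R_n=o(\sqrt n)$, then uniformly in $i$,*
$$w_i=\frac1{\sqrt{2\pi\tau\omega n}}\exp\Big(-\frac{(i-\mu n)^2}{2\tau\omega n}\Big)+o(n^{-1/2}).$$

Thus, when $R_n=o(\sqrt n)$, both tests have asymptotic critical values that do not depend on $h$. Two finite designs with $R_n=O(\log^2n)$ are the following.

- For $N\ge n+1$ Chebyshev nodes, Gaussian quadrature gives (3) with $h=(1-x^2)^{-1/2}$ and $\epsilon_n=0$.
- For the midpoints of $N\ge n^{5/2}$ equal subintervals, the midpoint rule and the $L^2$ Markov inequality give (3) with $h=1$ and $\epsilon_n=O(n^4/N^2)$.

The main new content of Theorem 2 is (i). Parts (ii) and (iii) follow from it and the general limit theorems. The constants $\kappa$ and $\tau$ are identified in Section 6 as limits with convergence rates. I do not have closed forms for them.

## 2. Proof of Theorem 1

We parametrize the projection and the residual together, and expand the Jacobian into homogeneous terms. A matrix of the same form appears in Poon and Peyré's divergence formula for the Beurling Lasso [PP].

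**Coordinates.** For each contact pattern define
$$\Phi(q,\rho,t)=p-\Sigma m,\qquad p=P_tq,\qquad m=\sum_{s\in Z}\rho_s\psi(s),$$
on the open set $\operatorname{int}K_{r-1}(T)\times(0,\infty)^Z\times\Delta_k$. This set has dimension $d$.

We have $p\in K$, the vector $-\Sigma m$ lies in the polar cone of $K$, and $m^\top p=0$. Moreau's decomposition therefore gives $\Pi_K\Phi=p$. Since $q>0$ on $T$, the zeros of $p$ in $T$ determine $E$ and $t$, and hence $q$. The vectors $\psi(s)$, $s\in Z$, are linearly independent, so $\rho$ is determined too. Thus each $\Phi$ is injective, and different patterns have disjoint images.

We claim that the images cover $\{\Pi_KX\ne0\}$ up to a null set. Write $X=p-\Sigma m$ with $p=\Pi_KX\neq0$, so that $m$ is in the dual cone and $m^\top p=0$. The dual cone is the conic hull of the $\psi(s)$, $s\in T$, together with $\psi(\infty)=(0,\dots,0,1)^\top$ if $T=\mathbb R$. This hull is closed, because the normalized generators form a compact subset of an open half-space.

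Write $m=\sum\rho_s\psi(s)$ as a finite sum with all $\rho_s>0$. Then $p$ vanishes at each finite $s$ that occurs, and to order at least two if $s$ is interior. Hence $p=P_tq$ for some pattern and some $q\in K_{r-1}(T)$. There are two exceptional cases.

- If $\psi(\infty)$ occurs, then $\deg p\le n-2$. So $X$ is a polynomial function of $(r-2)+(k+1)+k=d-1$ parameters.
- If $\psi(\infty)$ does not occur and $q\in\partial K_{r-1}(T)$, then $X$ lies in the image of a null subset of $\mathbb R^d$ under a polynomial map.

Both cases have probability zero, which proves the claim.

**The Jacobian.** Let $Lf=\big((f(s))_{s\in Z},(f'(t_j))_{j\le k}\big)$ and $\Gamma=L\Sigma L^\top$. Let $Df\in\mathcal P_{r-1}$ be the quotient of $f$ on division by $P_t$.

Since $\pm P_t$ is monic, the map sending $f$ to its quotient and remainder has determinant $\pm1$. The map $L$ vanishes on multiples of $P_t$. On remainders it is a confluent Vandermonde matrix, with determinant $\pm\mathcal V(t)$. Hence $|\det(D,L)|=\mathcal V(t)$.

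Apply $(D,L)$ to the columns of $d\Phi$. The $q$-columns become $(I,0)$. Write $e_s,e_j'$ for the coordinate vectors in the range of $L$. Since $\partial_{t_j}p=-2p(x)/(x-t_j)$, we have
$$L\,\partial_{\rho_s}\Phi=-\Gamma e_s,\qquad L\,\partial_{t_j}\Phi=-\rho_{t_j}\Gamma e_j'-p''(t_j)e_j' .$$
The resulting matrix is block triangular. Expanding by multilinearity in its last $k$ columns gives
$$|\det d\Phi|=\frac1{\mathcal V(t)}\sum_S\det\Gamma_S(t)\prod_{j\in S}\rho_{t_j}\prod_{j\notin S}p''(t_j), \tag{4}$$
in which every term is positive.

**Integration.** In these coordinates $\lambda_{01}=\|P_tq\|^2$ and $\lambda_{12}=\rho^\top\Gamma_\emptyset\rho$. The density of $X$ at $\Phi$ is
$$((2\pi)^d\det\Sigma)^{-1/2}e^{-(\lambda_{01}+\lambda_{12})/2}.$$

Fix $t$ and $S$. The corresponding term of (4) is a product of two homogeneous factors. One has degree $k-|S|$ in $q$, which ranges over an $r$-dimensional cone. The other has degree $|S|$ in $\rho$, which ranges over a $(k+|E|)$-dimensional cone. By polar coordinates in $q$ and $\rho$, this term contributes
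$$F_{E,k,S}(t)\;\chi^2_{r+k-|S|}\otimes\chi^2_{k+|E|+|S|}$$
to the law of $(\lambda_{01},\lambda_{12})$. Since $r+k-|S|=d-|E|-k-|S|$, integration over $t\in\mathcal B$ proves the second assertion.

The remaining event $\{\Pi_KX=0\}$ is a cone, and contributes a multiple of $\chi_0^2\otimes\chi_d^2$. The measures $\chi^2_i\otimes\chi^2_{d-i}$ are linearly independent, so comparison with (1) proves (2). ∎

*Example.* Take $n=2$, $T=\mathbb R$ and $\Sigma=\operatorname{diag}(1,2,1)$. Both integrands with $k=1$ equal $\sqrt2/(4\pi(1+t^2))$, so $w_1=w_2=\sqrt2/4$. These are the known values for the cone of $2\times2$ positive semidefinite matrices, to which $K$ is isometric.

## 3. Comparing cones

To prove Theorem 2, we will place $K$ approximately between two products of trigonometric cones and linear spaces. The two products differ in dimension by $O(R_n)$.

Let $Q$ be a closed convex cone in a Euclidean space of dimension $N$, and let $g$ be a standard Gaussian vector there. Write $\delta(Q)$ and $\operatorname{var}(Q)$ for the mean and variance of the weights $w_i(Q)$. Write $\operatorname{sd}(Q)$ for the standard deviation of $\|\Pi_Qg\|^2$. The representation (1) holds for every such $Q$ [MT], and gives
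$$\mathbb E\|\Pi_Qg\|^2=\delta(Q),\qquad \operatorname{sd}(Q)^2=2\delta(Q)+\operatorname{var}(Q). \tag{5}$$
Both $\delta$ and $\operatorname{sd}^2$ are additive over products. Passing to the polar cone reverses the weights.

We use three known results. If $\delta(Q)>0$, then by [GNP, Prop. 3.1 and Thm. 4.1],
$$d_{TV}\big(\|\Pi_Qg\|^2,N(\delta(Q),\operatorname{sd}(Q)^2)\big)\le 8/\sqrt{\delta(Q)}, \tag{6}$$
$$\operatorname{var}(Q)\ge\|\mathbb E\,\Pi_Qg\|^4\big/\sqrt{N\delta(Q)/2}. \tag{7}$$
Along any sequence of cones with $\operatorname{var}(Q)\to\infty$, [Ka, §1.3] gives
$$\sup_i\Big|\sqrt{2\pi\operatorname{var}(Q)}\,w_i(Q)-e^{-(i-\delta(Q))^2/(2\operatorname{var}(Q))}\Big|\to0. \tag{8}$$
Only part (iii) of Theorem 2 uses (8).

Write $Q\prec_\epsilon Q'$ if there is a linear isometric embedding $U$ of the ambient space of $Q$ into that of $Q'$ such that
$$\operatorname{dist}(Ux,Q')\le\epsilon\|x\|\qquad(x\in Q).$$
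These relations compose, and the errors add.

We will verify the relation using approximate isometries. Suppose that $\epsilon<1$ and that a linear map $\mathcal A$ satisfies
$$\big|\|\mathcal Ax\|-\|x\|\big|\le\epsilon\|x\|\ \text{ for all }x,\qquad \operatorname{dist}(\mathcal Ax,Q')\le\epsilon\|x\|\ \text{ for }x\in Q. \tag{9}$$
Then $Q\prec_{2\epsilon}Q'$, by taking $U=\mathcal A(\mathcal A^*\mathcal A)^{-1/2}$.

**Lemma 3.** *We have $\operatorname{sd}(Q)^2\le4\delta(Q)$. If $Q\prec_\epsilon Q'$ with $\epsilon\le1$, and $N'$ is the ambient dimension of $Q'$, then*
$$\delta(Q)\le\delta(Q')+3\epsilon N',\qquad (\operatorname{sd}(Q')-\operatorname{sd}(Q))^2\le8(\delta(Q')-\delta(Q))+32\epsilon N'.$$

*Proof.* The gradient of $\|\Pi_Qg\|^2$ is $2\Pi_Qg$. The first claim is thus the Gaussian Poincaré inequality.

Replace $Q$ by $UQ$, which does not change the law of $\|\Pi_Qg\|^2$. Put $x=\Pi_Qg$, $x'=\Pi_{Q'}g$ and $z=\Pi_{Q'}x$. Then $\|z-x\|\le\epsilon\|g\|$. The variational inequality for $x'$ gives
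$$0\le\|z-x'\|^2\le\|g-z\|^2-\|g-x'\|^2\le\|x'\|^2-\|x\|^2+3\epsilon\|g\|^2 .$$
Taking expectations proves the bound on $\delta$. It also follows that
$$\|x-x'\|^2\le2(\|x'\|^2-\|x\|^2)+8\epsilon\|g\|^2.$$
Finally, the Poincaré inequality gives
$$(\operatorname{sd}(Q')-\operatorname{sd}(Q))^2\le\operatorname{Var}(\|x'\|^2-\|x\|^2)\le4\,\mathbb E\|x-x'\|^2. \qquad∎$$

## 4. A change of variable that preserves positivity

Restricting a trigonometric polynomial to an interval creates slowly decaying high frequencies. The following map suppresses them, while preserving positivity and almost preserving the norm. It modifies the tanh substitution familiar from sinc quadrature [St].

Let $\ell\ge1$, $\Omega\ge\ell^2$ and $\eta=\ell^2/\Omega$. Put
$$y(s)=(1-\eta)\tanh s+\eta\,\frac{s}{2\ell}\qquad(|s|\le\ell).$$
Define $W:L^2(-1,1)\to L^2(-1,1)$ by
$$(Wf)(y(s))=\frac{f(\tanh s)\operatorname{sech}s}{\sqrt{y'(s)}},$$
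with $Wf=0$ outside $y([-\ell,\ell])$. Then $W$ is linear, preserves nonnegativity, and satisfies
$$\|Wf\|_2^2=\int_{|x|\le\tanh\ell}|f|^2. \tag{10}$$

**Lemma 4.** *Fix $\gamma\in(0,\frac12]$, $\sigma>0$ and $C_0\ge1$. Let $u,v$ be holomorphic on the rhombus $\mathcal D=\{z:|\operatorname{Im}z|<\gamma(1-|\operatorname{Re}z|)\}$, with*
$$|u(z)|\le C_0|1-z^2|^{\sigma-1/2},\qquad |v(z)|\le C_0|1-z^2|^{-C_0}.$$
*Then for real $\xi,\zeta$ with $|\xi|\le\Omega-\ell^2$ and $|\zeta|\ge\Omega$,*
$$\Big|\int_{-1}^1W(ue^{i\xi\,\cdot})(y)\,v(y)\,e^{-i\zeta y}\,dy\Big|\le\frac{C\,\Omega^{C_0+1}e^{-c\ell}}{|\zeta|},$$
*where $C,c>0$ depend only on $\gamma,\sigma,C_0$.*

*Proof.* The integral equals
$$\int_{-\ell}^{\ell}H(s)\,e^{i(\xi\tanh s-\zeta y(s))}\,ds,\qquad H(s)=u(\tanh s)\operatorname{sech}s\,\sqrt{y'(s)}\;v(y(s)).$$
Choose $\beta\in(0,\pi/8)$ with $\tan2\beta<\gamma$. Consider the rectangle $s=a+ib$, $|a|\le\ell$, $|b|\le\beta$. The formula
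$$\tanh s=\frac{\sinh2a+i\sin2b}{\cosh2a+\cos2b}$$
shows that $\tanh s\in\mathcal D$ and that $\operatorname{Im}\tanh s$ has the sign of $b$. Also $s/(2\ell)\in\mathcal D$, so $y(s)\in\mathcal D$ by convexity.

We have $|\operatorname{Re}y|\le1-\eta/2$, and hence $|1-y^2|\ge1/(2\Omega)$. Since $|\arg\cosh s|\le\beta$, we also have $\operatorname{Re}y'>0$, and $|y'|$ is bounded by an absolute constant. Thus $H$ is holomorphic near the rectangle, and
$$|H(s)|\le C\Omega^{C_0}e^{-2\sigma|a|}.$$

Deform the path into the other three sides of the half-rectangle on which $\zeta b\le0$. Because $(1-\eta)|\zeta|\ge\Omega-\ell^2\ge|\xi|$, on this half-rectangle
$$\operatorname{Im}\big(\xi\tanh s-\zeta y(s)\big)\ge\frac{|\zeta|\,\eta\,|b|}{2\ell}=\frac{|\zeta|\,\ell\,|b|}{2\Omega}.$$
The vertical sides contribute at most $C\Omega^{C_0}e^{-2\sigma\ell}\,\Omega/|\zeta|$. The horizontal side contributes at most
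$$C\Omega^{C_0}e^{-\beta\ell|\zeta|/(2\Omega)}\le C'\Omega^{C_0}e^{-\beta\ell/4}\,\Omega/|\zeta|. \qquad∎$$

For bounded intervals $I,J$, let $W_{I\to J}:L^2(I)\to L^2(J)$ denote $W$ composed with the unitary affine rescalings from $I$ to $(-1,1)$ and from $(-1,1)$ to $J$.

## 5. Splitting the cone

Let $\mathcal F_m\subset L^2(0,2\pi)$ be the space of real trigonometric polynomials of degree at most $m$. Let $\mathcal C_m$ be the cone of its nonnegative elements, and let $S_m$ denote the $m$th Fourier partial sum.

We treat two settings together. Each consists of an interval $\mathcal I$, a weight $u$, a cone $\mathcal K$ in a space with norm $\|uf\|_{L^2(\mathcal I)}$, and a partition of $\mathcal I$ into open intervals $I_1,\dots,I_M$.

**Periodic setting.** Here $\mathcal I=(0,2\pi)$, $u=1$ and $\mathcal K=\mathcal C_n\subset\mathcal F_n$. The partition consists of $M\le n$ equal intervals, all of which are called *constrained*.

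**Algebraic setting.** Here $\mathcal K$ is $K_n(T)\subset\mathcal P_n$ with the norm of $L^2(h_1)$. Substituting $x=\cos\theta$ identifies $\mathcal P_n$ with the even elements of $\mathcal F_n$, and gives
$$\mathcal I=(0,\pi),\qquad u(\theta)^2=h_1(\cos\theta)\sin\theta .$$
We cut $\mathcal I$ wherever $\cos\theta$ is one of the $x_i$ or a boundary point of $T$. An interval $I_j$ is called *constrained* if $\cos I_j\subseteq T$. The constrained intervals have total length $\pi\omega$.

**Proposition 5.** *There is a constant $C_1$ such that the following holds for all large $n$. Suppose that integers $m_j^\pm$ satisfy*
$$0\le m_j^-\le\frac{n|I_j|}{2\pi}-C_1\log^2n,\qquad \frac{n|I_j|}{2\pi}+C_1\log^2n\le m_j^+\le2n .$$
*Put $Q_j^\pm=\mathcal C_{m_j^\pm}$ if $I_j$ is constrained, and $Q_j^\pm=\mathcal F_{m_j^\pm}$ otherwise. Then*
$$\prod_jQ_j^-\ \prec_{n^{-2}}\ \mathcal K\ \prec_{n^{-2}}\ \prod_jQ_j^+ .$$
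*In the periodic setting, $C_1$ and the threshold for $n$ are absolute.*

*Proof.* Put $\ell=B\log n$ and $C_1=B^2$, with $B$ to be chosen. Call a quantity *negligible* if it is bounded by $Cn^Ce^{-c\ell}$, where $C,c>0$ do not depend on $n$, $B$, $m_j^\pm$ or, in the periodic setting, $M$. Fixed positive powers of negligible quantities are negligible, as are their products with fixed powers of $n$.

It suffices to verify (9) in both directions with negligible $\epsilon$, and then take $B$ large. We may assume that all $|I_j|\ge1/n$, so rescalings cost only powers of $n$.

*Step 0: preliminaries.* After rescaling $I_j$ to $(-1,1)$, the weight has the form
$$u=(1+z)^{a_-}(1-z)^{a_+}\tilde u(z),$$
where $a_\pm>-\frac12$ and $\tilde u$ is holomorphic and zero-free near $[-1,1]$. So for fixed suitable $\gamma,\sigma,C_0$, Lemma 4 applies with $u$ or $1$ as its first function, and with $1/u$ or $1$ as its second. Also $u\in L^p(\mathcal I)$ for some $p>2$, and $\int_Ju^2\ge c|J|^C$ for every interval $J\subseteq\mathcal I$.

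Let $f\in\mathcal F_{2n}$ satisfy $\|uf\|_2\le2$, and let $f$ be even in the algebraic setting. We need three facts.

(a) *We have $\|f\|_\infty+\|f'\|_\infty\le n^{C}$. In particular, the Fourier coefficients of $f$ are bounded by $n^C$.*

Indeed, Bernstein's inequality gives $|f|\ge\|f\|_\infty/2$ on a subinterval of $\mathcal I$ of length $1/(4n)$. Now use the lower bound on $\int_Ju^2$, and Bernstein's inequality again.

(b) *Applying $W$ to $uf$ on any $I_j$, or on $\mathcal I$, loses a negligible amount of norm.*

This follows from (10), (a), Hölder's inequality and $1-\tanh\ell\le2e^{-2\ell}$.

(c) *Suppose that $\|u(f-G)\|_2$ is negligible and that $G\ge0$ on an interval $J\subseteq\mathcal I$ of length at least $1/n$. Then the negative part of $f$ is uniformly negligible on $\bar J$.*

Indeed, if $f=-a<0$ at some point of $\bar J$, then by (a) we have $f\le-a/2$ on a subinterval of $J$ of length $an^{-C'}$. Hence $a^2(an^{-C'})^C$ is negligible, and so is $a$.

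These facts hold in particular for $u=1$ on $(0,2\pi)$, so they also apply to the spaces $\mathcal F_{m_j^\pm}$.

*Step 1: the upper relation.* Let $f$ be a unit vector in the ambient space of $\mathcal K$. Using the parameter $\Omega=\pi m_j^+$ on $I_j$, define
$$G_j=W_{I_j\to(0,2\pi)}(uf),\qquad \mathcal Af=(S_{m_j^+}G_j)_{j\le M}.$$
After rescaling, the frequencies of $f$ are at most $n|I_j|/2\le\Omega-\ell^2$ in absolute value. The $k$th Fourier coefficient of $G_j$ corresponds to $\zeta=\pi k$. By Lemma 4 and (a), $|k\widehat G_j(k)|$ is uniformly negligible for $|k|>m_j^+$.

Therefore $\|G_j-S_{m_j^+}G_j\|_2$ is negligible. By (b), so is $\|\mathcal Af\|-1$.

If $f\in\mathcal K$ and $I_j$ is constrained, then $G_j\ge0$. By (c), adding a negligible constant to $S_{m_j^+}G_j$ puts it in $\mathcal C_{m_j^+}$. This verifies (9).

*Step 2: the lower relation.* Let $f=(f_j)\in\prod_j\mathcal F_{m_j^-}$ be a unit vector, and put $\nu=n-2$. Using the parameter $\Omega=\nu|I_j|/2$, define
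$$G=u^{-1}\,W_{(0,2\pi)\to I_j}f_j\quad\text{on }I_j .$$
In the algebraic setting, extend $G$ evenly. Put $\mathcal Af=S_\nu G$.

For large $n$, the rescaled frequencies of $f_j$ are at most $\pi m_j^-\le\Omega-\ell^2$. Lemma 4, applied to the functions $1$ and $1/u$, shows that $|k\widehat G(k)|$ is uniformly negligible for $|k|\ge\nu$.

By the Hausdorff–Young inequality, $\|G-S_\nu G\|_q$ is negligible for each fixed $q\in[2,\infty)$. Since $u\in L^p$ with $p>2$, Hölder's inequality shows that $\|u(G-S_\nu G)\|_2$ is negligible. By (b), $\|\mathcal Af\|-1$ is negligible.

Now let $f\in\prod_jQ_j^-$. By (c), the negative part of $\mathcal Af$ is negligible on the closure of each constrained interval. In the periodic setting, adding a negligible constant finishes the proof.

*Step 3: positivity outside the design interval.* In the algebraic setting, write $\mathcal Af=P(\cos\theta)$. Step 2 controls the negative part of $P$ on $T\cap(-1,1)$. It remains to treat $|x|\ge1$.

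Let $\mathsf T_k$ be the Chebyshev polynomials. The Christoffel–Darboux formula gives
$$P(x)=\frac1\pi\int_0^\pi G(\theta)\,\frac{\mathsf T_{\nu+1}(x)\cos\nu\theta-\mathsf T_\nu(x)\cos(\nu+1)\theta}{x-\cos\theta}\,d\theta .$$
Let $\theta$ correspond to $z\in\mathcal D$ under the rescaling of $I_j$, and put $\rho=\operatorname{dist}(\operatorname{Re}\theta,\{0,\pi\})$. Then $|\operatorname{Im}\theta|\le\rho/2$ and $\rho\ge c|1-z^2|$. Hence
$$|\operatorname{Re}\cos\theta|\le\cos\rho\,\cosh(\rho/2)\le e^{-3\rho^2/8}.$$
It follows that $|x-\cos\theta|\ge c|1-z^2|^2$, uniformly for real $|x|\ge1$.

So Lemma 4 applies uniformly with second function $1/(u(\theta)(x-\cos\theta))$. It gives
$$|P(x)|\le\epsilon\big(|\mathsf T_\nu(x)|+|\mathsf T_{\nu+1}(x)|\big)\le2\epsilon\,\mathsf T_{n'}(x)\qquad(|x|\ge1),$$
where $\epsilon$ is negligible and $n'$ is the even member of $\{n-1,n\}$.

The polynomial $2+\mathsf T_{n'}$ has bounded norm and is at least $1$ on $[-1,1]$. Adding a negligible multiple of it to $P$ therefore produces an element of $\mathcal K$. This verifies (9). ∎

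## 6. The constants $\kappa$ and $\tau$

Put $a_m=\delta(\mathcal C_m)$ and $s_m=\operatorname{sd}(\mathcal C_m)$. By Lemma 3, $s_m^2\le4a_m\le4(2m+1)$.

**Proposition 6.** *There are constants $\kappa$ and $\tau$, satisfying the bounds in Theorem 2, such that*
$$a_m=2\kappa m+O(\log^2m),\qquad s_m=\sqrt{2m(2\kappa+\tau)}+O(\log m).$$

*Proof.* **Existence.** Let $m$ be large and let $m^2\le n\le m^4$. Put
$$L=16C_1\log^2m,\qquad M^-=\Big\lfloor\frac n{m+L}\Big\rfloor,\qquad M^+=\Big\lceil\frac n{m-L}\Big\rceil .$$
Then $L\ge C_1\log^2n$ and $M^\pm=(n/m)(1+O(L/m))$. Applying the periodic case of Proposition 5 once with $M^-$ intervals and once with $M^+$ intervals gives
$$(\mathcal C_m)^{M^-}\prec_{n^{-2}}\mathcal C_n\prec_{n^{-2}}(\mathcal C_m)^{M^+}.$$
By Lemma 3,
$$M^-a_m-O(1)\le a_n\le M^+a_m+O(1),\qquad \big(s_n-\sqrt{M^+}\,s_m\big)^2=O(nL/m).$$
Consequently
$$\Big|\frac{a_n}n-\frac{a_m}m\Big|\le\frac{C\log^2m}m,\qquad \Big|\frac{s_n}{\sqrt n}-\frac{s_m}{\sqrt m}\Big|\le\frac{C\log m}{\sqrt m}. \tag{11}$$

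Any $n\ge m^2$ can be reached through $m,m^2,m^4,\dots$, followed by one last step of this kind. The errors along this chain sum to at most a constant times the first one. So (11) holds for all $n\ge m^2$.

Both sequences are therefore Cauchy, and (11) gives the stated rates. By (5), the constants are
$$\kappa=\lim_{m\to\infty}\frac{\delta(\mathcal C_m)}{2m},\qquad \tau=\lim_{m\to\infty}\frac{\operatorname{var}(\mathcal C_m)}{2m}.$$

**Normalization.** Put $N=2m+1$ and $\theta_j=2\pi j/N$. Rescale the norm to $\|f\|^2=\frac N{2\pi}\int_0^{2\pi}f^2$, which equals $\sum_{j=1}^Nf(\theta_j)^2$ on $\mathcal F_m$. The standard Gaussian vector $g\in\mathcal F_m$ is a stationary process with covariance $\varrho(\theta)=N^{-1}\sum_{|k|\le m}e^{ik\theta}$. Its values $g(\theta_j)$ are independent $N(0,1)$ variables. Let $p=\Pi_{\mathcal C_m}g$.

**Lower bound for $\kappa$.** Put $\phi_k=1-|k|/(m+1)$. By positivity of the Fejér kernel,
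$$f(\theta)=\frac1N\sum_{j=1}^Ng(\theta_j)_+\sum_{|k|\le m}\phi_ke^{ik(\theta-\theta_j)}$$
lies in $\mathcal C_m$. Its vector of values at the $\theta_j$ is obtained from $(g(\theta_j)_+)_j$ by a circulant matrix with eigenvalues $\phi_k$. Hence
$$\mathbb E\langle g,f\rangle=\frac12\sum_k\phi_k\sim\frac N4,\qquad \mathbb E\|f\|^2=\frac N{2\pi}+\Big(\frac12-\frac1{2\pi}\Big)\sum_k\phi_k^2\sim\frac{(\pi+2)N}{6\pi}.$$
Since $\langle g,f\rangle\le\|p\|\|f\|$, the Cauchy–Schwarz inequality gives $a_m\ge(\mathbb E\langle g,f\rangle)^2/\mathbb E\|f\|^2$. Thus $\kappa\ge3\pi/(8(\pi+2))$.

**Upper bound for $\kappa$.** We have $\|p\|^2=\langle g,p\rangle\le\langle g_+,p\rangle\le\|S_mg_+\|\|p\|$. Therefore
$$a_m\le\frac N2-\mathbb E\|(1-S_m)g_+\|^2 .$$
The second Hermite component of $g_+$ is $(g^2-1)/(2\sqrt{2\pi})$, and it has covariance $\varrho^2/(4\pi)$. Different Hermite components are uncorrelated at all pairs of points, and $\widehat{\varrho^2}(k)=(N-|k|)_+/N^2$. So
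$$\mathbb E\|(1-S_m)g_+\|^2\ge\frac N{4\pi}\sum_{|k|>m}\widehat{\varrho^2}(k)=\frac{m(m+1)}{4\pi N}\sim\frac N{16\pi}.$$
Thus $\kappa\le\frac12-\frac1{16\pi}$.

**Positivity of $\tau$.** By stationarity, $\mathbb Ep(0)^2=a_m/N\to\kappa>0$. The variable $p(0)$ is a nonnegative $1$-Lipschitz function of $g$ with mean at most $1$. Gaussian concentration gives $\mathbb Ep(0)^4\le C$. By Hölder's inequality,
$$\mathbb Ep(0)\ge(\mathbb Ep(0)^2)^{3/2}(\mathbb Ep(0)^4)^{-1/2}\ge c>0.$$
Hence $\|\mathbb Ep\|^2\ge c^2N$, and (7) gives $\operatorname{var}(\mathcal C_m)\ge c'N$. ∎

## 7. Proof of Theorem 2

Rescaling the norm does not change the weights, so assume $c_n=1$ in (3). Let $r$ attain the minimum in the definition of $R_n$, and let $P_\pm\in\mathcal P_r$ be best approximations to $h_0^{\pm1/4}$. Write $\mathcal K_k$ for $K_k(T)$ with the norm of $L^2(h_1)$.

Multiplication by $P_-^2$ maps $\mathcal K_{n-2r}$ into $K$, and multiplication by $P_+^2$ maps $K$ into $\mathcal K_{n+2r}$. By (3), both maps change the norm of every vector in their ambient spaces by a factor $1+O(e_r+\epsilon_n)$. So they satisfy (9) with error $O(R_n/n)$.

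Apply Proposition 5 in degrees $n-2r$ and $n+2r$, with the largest admissible $m_j^-$ and the smallest admissible $m_j^+$ respectively. This gives
$$Q^-\prec_\epsilon K\prec_\epsilon Q^+,\qquad Q^\pm=\prod_jQ_j^\pm,\qquad \epsilon=O(R_n/n),$$
where $2m_j^\pm=n|I_j|/\pi+O(R_n)$. The number of factors is fixed, and all ambient dimensions are $O(n)$.

An unconstrained factor $\mathcal F_m$ has $\delta=2m+1$ and $\operatorname{sd}^2=2(2m+1)$. The constrained factors are covered by Proposition 6. Summing over the factors gives
$$\delta(Q^\pm)=(\kappa\omega+1-\omega)n+O(R_n)=\mu n+O(R_n),$$
$$\operatorname{sd}(Q^+)^2=(2\mu+\tau\omega)n+O(R_n+\sqrt n\log n).$$

Lemma 3 now gives $\delta(K)=\mu n+O(R_n)$, and then $|\operatorname{sd}(K)-\operatorname{sd}(Q^+)|=O(\sqrt{R_n})$. Hence
$$\operatorname{sd}(K)^2=(2\mu+\tau\omega)n+O(\sqrt{nR_n}).$$
Together with (5), this proves (i).

For (ii), apply (6) to $K$ and to its polar cone. Both have $\delta$ of order $n$, because $0<\mu<1$. So each statistic is within $O(n^{-1/2})$ in total variation of the normal law with its own mean and variance. By (i) and (5), replacing these parameters by those in (ii) costs
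$$O\big(R_n/\sqrt n+\sqrt{R_n/n}\big)=O(R_n/\sqrt n).$$

Finally, if $R_n=o(\sqrt n)$, then $\delta(K)=\mu n+o(\sqrt n)$ and $\operatorname{var}(K)\sim\tau\omega n\to\infty$. Substituting these in (8) proves (iii). ∎
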